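\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{notn}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\Y}{\mathbb Y}
\newcommand{\s}{\mathcal S}
\newcommand{\E}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\hK}{\hat{\mathcal K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
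\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}

\title{An elementary approach to the fiber sequences of graded $K$-theory for Real $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Datta recently connected the ungraded, $C_2$-equivariant and graded $K$-theory spectra of a graded Real $C^*$-algebra by two natural fiber sequences, and computed the resulting endomorphisms of $K_0$. We give a short proof of the full theorem which uses no bivariant theory, no products, and no previously known form of Bott periodicity. Both sequences are deloopings of one orbit--stabilizer fibration. The remaining ingredient is that a Bott map is an equivalence, and we prove this from the index of a single $2\times2$ matrix.
\end{abstract}

\tableofcontents

\section{Introduction}

An involutive automorphism $\alpha$ of a $C^*$-algebra $A$ can be forgotten, read as an action of $C_2$, or read as a grading. This gives three $K$-theory spectra $\K(A_u)$, $\K^{C_2}(A)$ and $\hat\K(A)$, where $A_u$ is the underlying algebra. The main theorem of Datta's article \cite{Dat26} describes how they are related.

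The proof there goes through bivariant $K$-theory. Stable $\infty$-categories for Real equivariant $KK$- and $E$-theory are built by four successive localizations, and their graded versions are defined using comodules over a coalgebra. Graded Bott periodicity is imported from \cite{Dat24}, where it is proved by the Dirac--dual Dirac method. The endomorphisms are then found with the help of a separate computation of the graded $K$-theory of $C_0(\R)$ and its involution. These constructions have other uses, but the theorem does not need them, and we give a direct proof. In the statement, $Cl^{p,q}$ has $p$ generators of square $-1$ and $q$ of square $+1$, and the bold numerals are the names given to the maps in \cite{Dat26}.

\begin{thm}[{\cite[Theorem 1.1]{Dat26}}]\label{thm:main}
Let $(A,\alpha)$ be a graded Real or complex $C^*$-algebra.
\begin{enumerate}
\item There is a fiber sequence of spectra, natural in $A$,
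\[
\K(A_u)\xrightarrow{\mathbf 1}\K^{C_2}(A)\xrightarrow{\mathbf 2}\hat\K(A).\tag{ABS}
\]
It splits when the grading is inner.
\item There is a fiber sequence of spectra, natural in $A$,
\[
\hat\K(A)\xrightarrow{\mathbf 3}\K^{C_2}(A)\xrightarrow{\mathbf 4}\K((A\hat\otimes Cl^{0,2})_u).\tag{van Daele}
\]
It also splits when the grading is inner.
\item Suppose that $A$ is unital. On $\pi_0$ the following formulas hold, where $M$ is a finitely generated projective $A$-module and $\alpha_M$ is a compatible $C_2$-action on it.
\begin{enumerate}
\item $(\mathbf 3\circ\mathbf 2)[M,\alpha_M]=[M,\alpha_M]-[M,-\alpha_M]$.
\item $(\mathbf 2\circ\mathbf 3)[\E,F]=[\E\oplus\E,F\oplus-F]$ for every Fredholm cycle $(\E,F)$.
\item If $A$ is inner graded or complex, then $\K((A\hat\otimes Cl^{0,2})_u)\simeq\K(A_u)$, and under this equivalence $(\mathbf 4\circ\mathbf 1)[M]=[M\oplus M_\alpha]$. Here $M_\alpha$ is $M$ with the module structure $m\cdot a=m\alpha(a)$.
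\item Under the hypothesis of (c), $(\mathbf 1\circ\mathbf 4)[M,\alpha_M]=[M\oplus M,\ (m,n)\mapsto(\alpha_M n,\alpha_M m)]$.
\end{enumerate}
\end{enumerate}
\end{thm}

The idea is as follows. Let $U_n$ be the stable unitary group of $(A\hat\otimes Cl^{0,n})_u$, so that $U_0\subseteq U_1\subseteq U_2$. Through the Cayley transform, $U_2$ acts on the graded $K$-theory space $X(A)$, and the base point has stabilizer $U_1$. The orbit map is a fibration, and its delooping is (van Daele). In the same way $U_1$ acts on a space $Y(A)$ of odd self-adjoint unitaries, with stabilizer $U_0$. This gives (ABS) once we know that $Y(A)\simeq\Omega X(A)$, which is the one substantial step (Theorem~\ref{thm:bott}). Parts 3(a) and 3(b) are then forced by exactness and naturality, and 3(c) and 3(d) are statements about induction and restriction of modules.

We assume functional calculus, exactness of the maximal tensor product, connectedness of the orthogonal group of $\ell^2$, and the part of ordinary $K$-theory that precedes Bott periodicity in the textbooks. The Fredholm picture of $\hat K_0$ is needed only to give a meaning to 3(b). We use $\infty$-categories only as a language for natural maps of spectra.

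Much of the material has a long history. The sequences are named after \cite{ABS64} and \cite{vD88}, and Haag \cite{Haa99} obtained related exact sequences of groups for complex algebras. Independently of Datta, Aretz and Stehouwer \cite{AS26} obtain fiber and cofiber sequences of this kind for graded Banach algebras by group completion. They take the ABS cofiber as the definition of graded $K$-theory and compare it with the theories of Karoubi and van Daele. The use of homogeneous spaces of Clifford unitary groups, and in substance the equivalence $Y\simeq\Omega X$, are due to Wood \cite{Woo66} and Karoubi \cite{Kar68}; see also \cite{vD88}. The space $X(A)$ comes from Trout \cite{Tro00} and Higson--Guentner \cite{HG04}. For the Cayley transform in the Real graded setting, see \cite[Lemma 3.1]{Dat24} and \cite{BKR19}. Delooping with the Calkin algebra is Karoubi's idea; see \cite{KW13}.

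Our proof of Theorem~\ref{thm:bott} combines three known devices: the passage between Fredholm operators and symmetries in a Calkin algebra \cite{AS69,Roe04}, the unilateral shift as an inverse to the Bott map \cite{Ati68,Cun84}, and evaluation on a universal class \cite{Hig87}. What we contribute is this short combination, the derivation of both spectrum-level sequences from one lemma, and a proof of 3(b) that does not compute the graded $K$-theory of $C_0(\R)$. We do not treat the results of \cite{Dat26} on the bivariant categories themselves.

\subsection{Organization of the article}

Section~\ref{sec:background} proves the orbit lemma and defines the three spectra. Section~\ref{sec:bott} proves that $Y\simeq\Omega X$. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:sequences}. Section~\ref{sec:connections} explains why the choice of model for the spectra does not matter, and adds the action of a compact group.

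\section{Background on $K$-theory spaces and their deloopings}\label{sec:background}

We replace a Real $C^*$-algebra by its real algebra of fixed points. Thus \emph{algebra} means real $C^*$-algebra, not necessarily unital or separable. A complex algebra, regarded as a real one, has the same projective modules and the same $K$-theory spaces, so the complex case is included. A \emph{symmetry} is a self-adjoint unitary. A grading is \emph{inner} if it is conjugation by a symmetry in the multiplier algebra.

\begin{notn}\hfill
\begin{itemize}
\item The even and odd parts of a graded algebra $B$ are $B_0$ and $B_1$. Homomorphisms and ideals are graded, and $\Hom$ carries the point-norm topology. We write $U(B)$ for the group of unitaries in $1+B\subseteq B^+$.
\item The symbol $\otimes$ denotes the maximal tensor product \emph{without} Koszul signs, with the diagonal grading.
\item $\cK\subseteq\cB$ are the compact and the bounded operators on the real Hilbert space $\ell^2$, and $\cQ=\cB/\cK$. All three are trivially graded.
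\item $M_{n|n}$ is the algebra of operators on the graded space $\R^{n|n}=\R^{1|1}\otimes\R^n$, which we regard as a subspace of $\hat H=\R^{1|1}\otimes\ell^2$. On each of these spaces we have the grading operator and an odd symmetry,
\[
\eps=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad e=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
\item $\hK=\cK(\hat H)=M_{1|1}\otimes\cK$. Since $\hK$ is inner graded, $A\otimes\hK\cong A\hat\otimes\hK$. The corner embeddings $j\colon A\to A\otimes\cK$ and $\kappa\colon A\to A\otimes\hK$ are given by the first (even) basis vector.
\item $\s=C_0(-1,1)$, graded by $(\alpha f)(x)=f(-x)$. Its elements are extended by zero to $\R$. An odd self-adjoint element $F$ defines a homomorphism $\varphi_F\colon f\mapsto f(F)$ on $\s$, with values in any ideal that contains $F^2-1$.
\end{itemize}
\end{notn}

We use two standard facts about Hilbert space.
\begin{enumerate}[label=(H\arabic*)]
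\item Any two even isometries from a graded Hilbert space into $\hat H$ are joined by a strongly continuous path of even isometries. (Write $\hat H=\R^{1|1}\otimes L^2[0,1]$, compress the two ranges into different halves of the interval, and rotate.) Hence they induce homotopic homomorphisms on compact operators.
\item The orthogonal group of $\ell^2$ is path connected in norm; see for instance \cite{Kui65}. Hence so is the group of even unitaries of $\hat H$.
\end{enumerate}

\subsection{Three algebras}

Put $A^{(n)}=(A\hat\otimes Cl^{0,n})_u$. This algebra is obtained from $A_u$ by adjoining, as multipliers, $n$ anticommuting symmetries $\eps_1,\dots,\eps_n$, each of which implements $\alpha$. We need only
\[
A^{(0)}=A_u\ \subseteq\ A^{(1)}=A\rtimes C_2\ \subseteq\ A^{(2)}.
\]
For a graded algebra $B$, let $B'=B_0\oplus iB_1\subseteq B\otimes_\R\C$, graded by this decomposition. Then $B''\cong B$.

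\begin{lem}\label{lem:tower}
Let $B=A\otimes M_{1|1}$.
\begin{enumerate}
\item There is a natural isomorphism $A^{(2)}\cong B'$ of ungraded algebras which carries $A^{(1)}$ onto $B_0$, and $A^{(0)}$ onto the commutant of $e$ in $B_0$.
\item If $A$ is inner graded or complex, there is an isomorphism $B'\cong B=M_2(A_u)$ of ungraded algebras which is the identity on $B_0$.
\end{enumerate}
\end{lem}

\begin{proof}
The formula $\iota(a_0+a_1)=a_0\otimes1+a_1\otimes e$ embeds $A_u$ in $B_0$. The image commutes with $e$, and $\eps\iota(a)\eps=\iota(\alpha a)$. Moreover $B_0=\iota(A)\oplus\iota(A)\eps$ and $B_1=B_0e$. The isomorphism in Assertion 1 is therefore given by $a\mapsto\iota(a)$, $\eps_1\mapsto\eps$ and $\eps_2\mapsto ie\eps$.

For Assertion 2, send $b_0+ib_1$ to $b_0+\omega b_1$. If $A$ is complex, $\omega$ is its scalar $\sqrt{-1}$. If a symmetry $g$ implements $\alpha$, then $\omega=g\otimes\eps$, which commutes with $B_0$ and anticommutes with $B_1$. In both cases $\omega B_1=B_1$, and for $b_1,c_1\in B_1$ we have $(\omega b_1)(\omega c_1)=-b_1c_1$ and $(\omega b_1)^*=-\omega b_1^*$.
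\end{proof}

\subsection{The orbit lemma}

For an algebra $B$ with grading $\sigma$, put
\[
Z(B)=\{u\in U(B):\sigma(u)=u^*\},
\]
with base point $1$. The group $U(B)$ acts on $Z(B)$ by $w\cdot u=wu\sigma(w)^*$. Serre fibrations are not required to be surjective.

\begin{lem}\label{lem:orbit}\hfill
\begin{enumerate}
\item There is a natural pointed homeomorphism $\Hom(\s,B)\cong Z(B')$.
\item The orbit map $U(B)\to Z(B)$, $w\mapsto w\cdot1$, is a Serre fibration with fiber $U(B_0)$.
\item For an ideal $I\subseteq B$, the map $Z(B)\to Z(B/I)$ is a Serre fibration with fiber $Z(I)$.
\end{enumerate}
\end{lem}

\begin{proof}
An element $c+is$ with $c\in1+B_0$ and $s\in B_1$ lies in $Z(B')$ exactly when $c$ and $s$ are commuting self-adjoint elements with $c^2+s^2=1$. By functional calculus on the circle, such pairs correspond to homomorphisms $\varphi\colon\s\to B$, via $c=\varphi^+(-\cos\pi x)$ and $s=\varphi(\sin\pi x)$. This proves Assertion 1.

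Let $u,v\in Z(B)$ with $\|u-v\|<2$. Then $z=\frac12(1+vu^*)\in1+B$ is invertible, and
\[
zu=\tfrac12(u+v)=v\sigma(z).
\]
Put $w=z|z|^{-1}$. Comparing the unitary parts in the polar decompositions of the two sides gives $wu=v\sigma(w)$, that is, $v=w\cdot u$. The unitary $w$ depends continuously on $v$, and equals $1$ when $v=u$. By subdividing the interval, we see that every path in $Z(B)$ has the form
\[
u_t=w_t\cdot u_0,\qquad\text{with $w_t$ a path in $U(B)$ and $w_0=1$.}
\]
This gives path lifting in Assertion 2. It also gives path lifting in Assertion 3, because a path in $U(B/I)$ starting at $1$ lifts to such a path in $U(B)$: it is a finite product of exponentials of skew-adjoint elements of $C_0((0,1],B/I)$, and these lift. Finally, homotopy lifting for the cube $[0,1]^n$ is path lifting for the algebra $C([0,1]^n,B)$. The fibers are as stated by definition.
\end{proof}

\subsection{From spaces to spectra}

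\begin{defi}
A functor $E$ from graded (or ungraded) algebras to pointed spaces or to spectra is \emph{admissible} if it is homotopy invariant, takes extensions to fiber sequences, inverts $j\colon A\to A\otimes\cK$, and satisfies $E(A\otimes\cB)\simeq *$ for all $A$.
\end{defi}

\begin{lem}\label{lem:deloop}
The functor $\Omega^\infty$ is an equivalence from admissible spectrum-valued functors to admissible space-valued functors. In particular, admissible space-valued functors, natural maps between them, and natural fiber sequences of them have unique admissible deloopings.
\end{lem}

\begin{proof}
Let $\mathcal T$ be the $\infty$-category of admissible space-valued functors. The operations $E\mapsto\Omega E$ and $E\mapsto E(-\otimes\cQ)$ preserve $\mathcal T$ and commute with each other. The extension $A\otimes\cK\to A\otimes\cB\to A\otimes\cQ$ gives equivalences
\[
E(A)\simeq E(A\otimes\cK)\simeq\Omega E(A\otimes\cQ),
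\]
natural in $A$ and $E$. So $\Omega\colon\mathcal T\to\mathcal T$ is an equivalence. Spectra are the limit of the tower of loop functors on pointed spaces, and a spectrum-valued functor is admissible exactly when each of its constituent spaces is. Hence the admissible spectrum-valued functors form the limit of $\cdots\xrightarrow{\Omega}\mathcal T\xrightarrow{\Omega}\mathcal T$, which is $\mathcal T$. Fibers are computed objectwise in both categories, so fiber sequences correspond.
\end{proof}

Concretely, the $n$-th space of the delooping of $E$ is $E(A\otimes\cQ^{\otimes n})$.

We recall ordinary $K$-theory in these terms; see \cite{Bla98,Sch93,KW13}. The functor $D\mapsto U(D\otimes\cK)$ is admissible, and its $n$-th homotopy group is $K_{n+1}(D)$. The $K$-theory spectrum $\K$ is the admissible functor with
\[
\Omega^\infty\Omega\K(D)=U(D\otimes\cK).
\]
The index map identifies $\pi_0\K(D)=K_1(D\otimes\cQ)$ with the usual group $K_0(D)$. Equivariant $K$-theory is
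\[
\K^{C_2}(A)=\K(A\rtimes C_2)=\K(A^{(1)}).
\]
For unital $A$, an equivariant right module $(M,\alpha_M)$ is the same thing as an $A^{(1)}$-module, with $m\eps_1=\alpha_M(m)$.

The functors $A\mapsto A^{(n)}$ are exact and commute with tensoring by trivially graded algebras, so each $\K(A^{(n)})$ is admissible in $A$. Both $\K(A^{(0)})$ and $\K(A^{(1)})$ invert $\kappa$. Indeed, $\hK$ is inner graded, so $(A\otimes\hK)\rtimes C_2\cong(A\rtimes C_2)\otimes\cK$, and $\kappa$ becomes a corner embedding.

\subsection{The spectral model of graded $K$-theory}

The graded $K$-theory space of \cite{Tro00,HG04,Dat24,Dat26} is
\[
X(A)=\Hom(\s,A\otimes\hK).
\]
After composition with $\kappa$, the maps $\id,\alpha\colon\s\to\s$ and $\ev_0\colon\s\to\R$ give classes $[\id],[\alpha]\in\pi_0X(\s)$ and $[\ev_0]\in\pi_0X(\R)$. The following facts are well known, and we include their proofs.

\begin{prop}\label{prop:X}\hfill
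\begin{enumerate}
\item $X$ inverts $j$ and $\kappa$. For $\varphi\in X(A)$ we have $\kappa_*[\varphi]=\varphi_*[\id]$ in $\pi_0X(A\otimes\hK)$.
\item Block sum makes $\pi_0X(A)$ an abelian group, and $\pi_0X(\R)$ is generated by $[\ev_0]$.
\item $X$ is admissible.
\end{enumerate}
\end{prop}

\begin{proof}
The maps $X(j)$ and $X(\kappa)$ are induced by even isometries of $\hat H$ into $\ell^2\otimes\hat H$ and $\hat H\otimes\hat H$, and these are homotopic to unitaries by (H1). The classes $\kappa_*[\varphi]$ and $\varphi_*[\id]$ are obtained from $\varphi$ by two even isometries $\hat H\to\hat H\otimes\hat H$, so they agree. This proves Assertion 1.

By (H1), block sum gives a commutative monoid. Consider the homotopy
\[
h_t\colon\s\to\s\otimes M_{1|1},\qquad h_t(f)=f(x\eps+te),\qquad 0\le t\le1.
\]
Since $(x\eps+te)^2=x^2+t^2$, it is well defined and joins $\id\oplus\alpha$ to $0$. Composing with $\varphi\otimes1$ shows that $\varphi\circ\alpha$, taken on the oppositely graded Hilbert space, is an inverse of $\varphi$.

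By the spectral theorem, an element of $X(\R)$ has the form $\varphi(f)=\sum_\lambda f(\lambda)p_\lambda$, where the projections $p_\lambda$ have finite rank and the $\lambda$ do not accumulate in $(-1,1)$. The homotopy $f\mapsto\varphi(f(x/t))$ reaches $f\mapsto f(0)p_0$ for small $t>0$. Each even line in the range of $p_0$ contributes $[\ev_0]$, and each odd line contributes $-[\ev_0]$. This proves Assertion 2.

Homotopy invariance is clear, and extensions go to fiber sequences by Assertions 1 and 3 of Lemma~\ref{lem:orbit}. Let $\rho\colon\cB\to\cB$ be the infinite repetition $b\mapsto b\oplus b\oplus\cdots$. The homomorphisms $\id\oplus\rho\oplus0$ and $0\oplus\rho\oplus0$ from $\cB$ to $M_3(\cB)$ are unitarily equivalent, hence homotopic by (H2). So $\id+\rho_*=\rho_*$ on the group $\pi_0X(A\otimes\cB)$, which therefore vanishes. Replacing $A$ by $C_0(\R^n,A)$ gives the same for $\pi_n$.
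\end{proof}

The graded $K$-theory spectrum $\hat\K$ is the admissible delooping of $X$, and we write $\hat K_n=\pi_n\hat\K$. The addition in $\hat K_0(A)$ is block sum, because the homomorphism $\hat K_0(A)^2=\hat K_0(A\oplus A)\to\hat K_0(M_2A)\cong\hat K_0(A)$ is the identity on each summand.

\begin{rem}\label{rem:fredholm}
A \emph{Fredholm cycle} $(\E,F)$ consists of a countably generated graded Hilbert $A$-module and an odd self-adjoint Fredholm operator on it. Its class in $\hat K_0(A)$ is formed as follows. Apply an odd normalizing function to $F$ so that $F^2-1$ is compact, embed $\E$ as a summand of the standard module $A\otimes\hat H$, and put
\[
[\E,F]=[\varphi_F\colon\s\to\cK(\E)\subseteq A\otimes\hK].
\]
This assignment is additive. It is the usual identification of concordance classes of cycles with $\hat K_0(A)$ (\cite{Tro00}, \cite[Section 8]{Dat24}), through which 3(b) is stated. Note that $\varphi_{-F}=\varphi_F\circ\alpha$.
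\end{rem}

\section{Odd symmetries and the Bott map}\label{sec:bott}

\begin{defi}
Let $Y(A)$ be the space of odd symmetries in $e+A\otimes\hK$, with base point the multiplier $e$. The \emph{Bott map} is the natural map
\[
\beta\colon Y(A)\to\Omega X(A),\qquad\beta(F)(t)=\varphi_{(1-t)e+tF},\qquad0\le t\le1.
\]
\end{defi}

The path $\beta(F)$ lies in $X(A)$ because $(1-t)e+tF$ is congruent to the symmetry $e$ modulo $A\otimes\hK$. It is a based loop because $\varphi_e=\varphi_F=0$.

\begin{lem}\label{lem:Y}
The functor $Y$ is admissible. Its delooping $\Y$ inverts $\kappa$ and lies in a natural fiber sequence
\begin{equation}\label{eq:Y}
\Omega\K(A^{(0)})\to\Omega\K(A^{(1)})\to\Y(A),
\end{equation}
whose first map is induced by the inclusion.
\end{lem}

\begin{proof}
Let $C$ be the algebra $A^{(1)}=(A\otimes M_{1|1})_0$, graded by conjugation with $e$. Its even part is $A^{(0)}$ by Lemma~\ref{lem:tower}. The map $F\mapsto Fe$ is a homeomorphism $Y(A)\cong Z(C\otimes\cK)$.

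By Lemma~\ref{lem:orbit}.1 this space is $\Hom(\s,C'\otimes\cK)$. The algebra $C'$ has the odd unitary multiplier $i\eps$, and conjugation by $\operatorname{diag}(1,i\eps)$ is a graded isomorphism $C'\otimes M_2\cong C'\otimes M_{1|1}$, where $M_2$ is trivially graded. Hence $Y(A)\cong X(C')$, naturally in $A$. The functor $A\mapsto C'$ is exact and commutes with tensoring by trivially graded algebras, so $Y$ is admissible.

Lemma~\ref{lem:orbit}.2 gives the fibration $U(A^{(0)}\otimes\cK)\to U(A^{(1)}\otimes\cK)\to Y(A)$, which deloops to \eqref{eq:Y}. The first two terms of \eqref{eq:Y} invert $\kappa$, so the third does too.
\end{proof}

By Lemma~\ref{lem:deloop}, the Bott map deloops as well.

\begin{thm}\label{thm:bott}
The map $\beta\colon\Y(A)\to\Omega\hat\K(A)$ is an equivalence for every graded algebra $A$.
\end{thm}

We shall work in degree $-1$, where classes are indices of operators. Write $N(A)=\pi_{-1}\Y(A)$, so that $\beta$ induces $\beta_*\colon N(A)\to\hat K_0(A)$.

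\subsection{An index}

Let $I$ be an ideal in a unital graded algebra $D$. Call $T\in D\otimes M_{n|n}$ an \emph{$I$-symmetry} if it is an odd self-adjoint contraction with $T^2-1\in I\otimes M_{n|n}$. Its image $\bar T$ modulo $I$, extended by $e$ on the complement of $\R^{n|n}$ in $\hat H$, is a point of $Y(D/I)$. Using the boundary map of $\Y$, put
\[
\ind T=\partial[\bar T\oplus e]\in N(I).
\]
The index is natural for unital maps of pairs $(D,I)$. It is constant along norm-continuous paths of $I$-symmetries, and is unchanged when we enlarge $n$ by adding copies of $e$ to $T$.

\begin{lem}\label{lem:index}\hfill
\begin{enumerate}
\item $\beta_*(\ind T)=\pm[\varphi_T]$ in $\hat K_0(I)$, with a sign that depends only on conventions for boundary maps.
\item If $\Y(D)\simeq0$, then every element of $N(I)$ is the index of an $I$-symmetry.
\end{enumerate}
\end{lem}

\begin{proof}
The loop $\beta(\bar T\oplus e)$ in $X(D/I)$ lifts to the path $t\mapsto\varphi_{(1-t)e+tT}$ in $X(D)$. This path starts at $0$ and ends at $\varphi_T\in X(I)$. Since $\beta$ is compatible with boundary maps, Assertion 1 follows.

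If $\Y(D)\simeq0$, then $\partial\colon\pi_0Y(D/I)\to N(I)$ is onto. Let $e+k\in Y(D/I)$, and let $k_n$ be the compression of $k$ to $\R^{n|n}$. For large $n$, the segment from $e+k$ to $e+k_n$ consists of invertible odd self-adjoint elements. Applying the sign function gives a path in $Y(D/I)$ which ends at a point $\bar T\oplus e$ with $\bar T\in(D/I)\otimes M_{n|n}$. Lift $\bar T$ to an odd self-adjoint element, and apply the odd function $\max(-1,\min(x,1))$ to obtain an $I$-symmetry $T$.
\end{proof}

\subsection{The universal operator}

Let $V\in\cB$ be the unilateral shift, and let $P=1-VV^*$ be the projection onto the first basis vector. For an odd self-adjoint contraction $F$ in a unital graded algebra $R$, put
\[
F^\sharp=\begin{pmatrix}F\otimes P&1\otimes V\\1\otimes V^*&0\end{pmatrix}\in R\otimes\cB\otimes M_{1|1}.
\]
Let $\xi$ be the first even basis vector of $\ell^2\otimes\R^{1|1}$. With respect to the decomposition $\R\xi\oplus\xi^\perp$ we have
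\begin{equation}\label{eq:sharp}
F^\sharp=F\oplus(1\otimes e'),
\end{equation}
where $e'$ is an odd symmetry of the Hilbert space $\xi^\perp$.

In particular, take $R=C[-1,1]$ and $F=x$. By \eqref{eq:sharp}, $x^\sharp$ is an $(\s\otimes\cK)$-symmetry over $C[-1,1]\otimes\cB$, and $\varphi_{x^\sharp}(f)=(f\otimes P)\oplus0$. So Lemma~\ref{lem:index}.1 gives
\begin{equation}\label{eq:y}
y:=\ind x^\sharp\in N(\s\otimes\cK),\qquad\beta_*y=\pm j_*[\id].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:bott}]
First let $A$ be unital. Put
\[
W=\hat H\otimes\ell^2,\qquad I=A\otimes\hK\otimes\cK=A\otimes\cK(W),\qquad D=A\otimes\cB(W).
\]
Since $N$ is homotopy invariant, there is a well-defined map
\[
\gamma\colon\hat K_0(A)\to N(I),\qquad\gamma[\varphi]=(\varphi\otimes1_\cK)_*\,y.
\]
By \eqref{eq:y} and Proposition~\ref{prop:X}.1,
\[
\beta_*\gamma[\varphi]=\pm j_*\varphi_*[\id]=\pm j_*\kappa_*[\varphi].
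\]
Thus $\beta_*\gamma$ is bijective.

We claim that $\gamma$ is surjective. We have $D\cong(A\otimes M_{1|1})\otimes\cB$, so $\Y(D)\simeq0$. By Lemma~\ref{lem:index}.2, any element of $N(I)$ is the index of an $I$-symmetry
\[
T\in D\otimes M_{n|n}=A\otimes\cB(W\otimes\R^{n|n}).
\]
Choose an even unitary $W\otimes\R^{n|n}\cong\hat H$, and let $F\in A\otimes\cB(\hat H)$ correspond to $T$. Then $\varphi_F\in X(A)$. The functional calculus of $F$ gives a unital homomorphism
\[
C[-1,1]\otimes\cB\to A\otimes\cB(\hat H)\otimes\cB\to D,
\]
which restricts to $\varphi_F\otimes1\colon\s\otimes\cK\to I$ and sends $x^\sharp$ to $F^\sharp$. By naturality of the index, $\ind F^\sharp=\gamma[\varphi_F]$.

Now add copies of $e$ to $F^\sharp$ and to $T$, so that both lie in $A\otimes\cB(W\otimes\R^{n+1|n+1})$. By \eqref{eq:sharp}, each of the two resulting operators is the direct sum of a copy of $F$ and an operator $1_A\otimes e''$, where $e''$ is an odd symmetry of a separable infinite-dimensional graded Hilbert space. Such a symmetry merely identifies the even and odd parts of the space, so any two of them are equivalent by an even unitary. Hence the two operators are conjugate by an even unitary of the Hilbert space $W\otimes\R^{n+1|n+1}$. By (H2) they are joined by a path of $I$-symmetries. Therefore
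\[
\ind T=\ind F^\sharp=\gamma[\varphi_F],
\]
which proves the claim.

Since $\gamma$ is surjective and $\beta_*\gamma$ is bijective, $\beta_*\colon N(I)\to\hat K_0(I)$ is bijective. Both functors invert $j\kappa\colon A\to I$, so $\beta_*\colon N(A)\to\hat K_0(A)$ is bijective. The split extension $A\to A^+\to\R$ gives the same conclusion for nonunital $A$. Finally, for an admissible spectrum-valued functor, replacing $A$ by $C_0((0,1),A)$ or by $A\otimes\cQ$ shifts the homotopy groups by one in either direction. Hence $\beta$ is an isomorphism on all homotopy groups.
\end{proof}

\section{The fiber sequences connecting the three $K$-theories}\label{sec:sequences}

\subsection{The two sequences and their splittings}

Let $\mathbf 1$ and $\mathbf 4$ be the maps induced on $\K$ by the inclusions $A^{(0)}\subseteq A^{(1)}$ and $A^{(1)}\subseteq A^{(2)}$. Throughout this section, $B=A\otimes M_{1|1}$.

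\begin{proof}[Proof of Theorem~\ref{thm:main}, parts 1 and 2]
By \eqref{eq:Y} and Theorem~\ref{thm:bott}, the cofiber of $\Omega\mathbf 1$ is naturally $\Omega\hat\K(A)$. This is (ABS).

By Lemma~\ref{lem:orbit}.1 we have $X(A)\cong Z(B'\otimes\cK)$. So Lemmas~\ref{lem:orbit}.2 and~\ref{lem:tower}.1 give a natural fibration
\[
U(A^{(1)}\otimes\cK)\to U(A^{(2)}\otimes\cK)\to X(A).
\]
Its delooping identifies $\hat\K(A)$ with the cofiber of $\Omega\mathbf 4$, which is the fiber of $\mathbf 4$. This is (van Daele).

Suppose that a symmetry $g$ implements $\alpha$. Then $a+b\eps_1\mapsto a+bg$ is a homomorphism $A^{(1)}\to A^{(0)}$ left inverse to the inclusion, so (ABS) splits. By Lemma~\ref{lem:tower}.2, the map $\mathbf 4$ is induced by $B_0\subseteq B$. The projection $p=\frac12(1+g\otimes\eps)$ satisfies $pBp\subseteq B_0$ and $epe=1-p$. Hence the composite $pBp\subseteq B_0\subseteq B\cong M_2(pBp)$ is a corner embedding, and induces an equivalence on $\K$. So $\mathbf 4$ has a section, and (van Daele) splits.
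\end{proof}

We are still free to replace $\mathbf 2$ or $\mathbf 3$ by its negative, for all $A$ at once. These two signs are fixed in \eqref{eq:signs} below.

\subsection{The endomorphisms of the $K_0$-groups}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts 3(c) and 3(d)]
The map $\mathbf 1$ sends $M$ to $M\otimes_AA^{(1)}=(M\otimes1)\oplus(M\otimes\eps_1)$. This is $M\oplus M_\alpha$, with $C_2$ exchanging the summands.

If $A$ is inner graded or complex, Lemma~\ref{lem:tower} gives $A^{(2)}\cong M_2(A_u)$, and hence $\K(A^{(2)})\simeq\K(A_u)$. The map $\mathbf 4$ is then induced by $B_0\subseteq M_2(A_u)$. On modules it is the tensor product with the $A^{(1)}$-$A_u$-bimodule $A^2$ of columns. In the notation of the proof of Lemma~\ref{lem:tower}, applying matrices to the column $(1,1)^t$ gives a bimodule isomorphism
\[
A^{(1)}=B_0\to A^2,\qquad\iota(a)+\eps\iota(b)\mapsto(a+b,\,a-b)^t.
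\]
So $\mathbf 4$ forgets the $C_2$-action. This proves (c).

If $M$ has an action $\alpha_M$, then $(m,n)\mapsto(m,\alpha_Mn)$ is an isomorphism of $A$-modules $M\oplus M\to M\oplus M_\alpha$. It carries $(m,n)\mapsto(\alpha_Mn,\alpha_Mm)$ to the exchange of summands. This proves (d).
\end{proof}

Now take $A=\R$. Let $1$ and $\chi$ be the trivial and the sign representation, so that $K_0^{C_2}(\R)=\Z\oplus\Z\chi$. Both fiber sequences split. By the description of $\mathbf 1$ and $\mathbf 4$ just given, they yield exact sequences
\[
0\to\Z\xrightarrow{1+\chi}\Z\oplus\Z\chi\xrightarrow{\mathbf 2}\hat K_0(\R)\to0,
\qquad
0\to\hat K_0(\R)\xrightarrow{\mathbf 3}\Z\oplus\Z\chi\xrightarrow{\dim}\Z\to0.
\]
The first shows that $\hat K_0(\R)$ is infinite cyclic with generator $\mathbf 2(1)=-\mathbf 2(\chi)$. By Proposition~\ref{prop:X}.2, this generator is $\pm[\ev_0]$. The second then shows that $\mathbf 3[\ev_0]=\pm(1-\chi)$. We choose the signs of $\mathbf 2$ and $\mathbf 3$ so that
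\begin{equation}\label{eq:signs}
\mathbf 2(1)=[\ev_0]=-\mathbf 2(\chi),\qquad\mathbf 3[\ev_0]=1-\chi.
\end{equation}
As in \cite[Section 5.2]{Dat26}, the remaining two formulas are checked on the algebras $\R$ and $\s$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 3(a)]
The equivariant module $(M,\alpha_M)$ is isomorphic to the range of an even projection $p\in A\otimes M_{n|n}$; see \cite[Section 11.2]{Bla98}. Regard $p$ as a homomorphism $\R\to A\otimes\hK$. Then $p_*(1)=\kappa_*[M,\alpha_M]$ and $p_*(\chi)=\kappa_*[M,-\alpha_M]$. By \eqref{eq:signs} we have $(\mathbf 3\circ\mathbf 2)(1)=1-\chi$. Apply $\kappa_*^{-1}p_*$ to this equation and use naturality.
\end{proof}

The first half of the next proof is a computation that also appears in \cite[Section 2.1]{Dat26}.

\begin{lem}\label{lem:injective}
The homomorphism $(\ev_0)_*\circ\mathbf 2\colon K_0^{C_2}(\s)\to\hat K_0(\R)$ is injective.
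\end{lem}

\begin{proof}
Consider the extension $\s\to C[-1,1]\to C(\{\pm1\})$, and identify the middle term with $\R$ by the homotopy equivalence $\ev_0$. On crossed products, the unit map $\R\to C(\{\pm1\})$ becomes a unital embedding $\R\oplus\R\to M_2(\R)$. This induces the addition map $K_n(\R)^2\to K_n(\R)$, which is onto. By the long exact sequence, $(\ev_0)_*$ maps $K_0^{C_2}(\s)$ isomorphically onto $\Z(1-\chi)$.

Now $(\ev_0)_*\circ\mathbf 2=\mathbf 2\circ(\ev_0)_*$ by naturality, and $\mathbf 2(1-\chi)=2[\ev_0]$ has infinite order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 3(b)]
Let $\delta\colon\hat K_0(\s)\to K_{-1}(\s_u)$ be the boundary map of (ABS). The algebra $\s_u$ is the suspension of $\R$, and $\alpha$ reverses the suspension coordinate. So $\alpha_*=-1$ on $K_{-1}(\s_u)$, and
\[
\delta([\id]+[\alpha])=(1+\alpha_*)\,\delta[\id]=0.
\]
By exactness, $[\id]+[\alpha]=\mathbf 2(z)$ for some $z\in K_0^{C_2}(\s)$. The map $(\ev_0)_*\circ\mathbf 2$ sends $z$ to $2[\ev_0]$. By naturality and \eqref{eq:signs}, it also sends $\mathbf 3[\id]$ to $\mathbf 2(\mathbf 3[\ev_0])=2[\ev_0]$. Lemma~\ref{lem:injective} gives $z=\mathbf 3[\id]$, that is,
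\[
(\mathbf 2\circ\mathbf 3)[\id]=[\id]+[\alpha].
\]
For any graded $A$ and any $\varphi\in X(A)$, apply $\kappa_*^{-1}\varphi_*$ and Proposition~\ref{prop:X}.1 to obtain
\begin{equation}\label{eq:23}
(\mathbf 2\circ\mathbf 3)[\varphi]=[\varphi]+[\varphi\circ\alpha].
\end{equation}
For $\varphi=\varphi_F$, the right side is $[\E,F]+[\E,-F]=[\E\oplus\E,F\oplus-F]$ by Remark~\ref{rem:fredholm}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Connections with other models, and compact groups}\label{sec:connections}

The proof above does not depend on the following remarks.

\begin{rem}
Let $E$ be a spectrum-valued functor which is homotopy invariant, inverts $j$, and takes extensions to fiber sequences. Then orthogonal sums of homomorphisms induce sums on $\pi_*E$. The infinite repetition argument of Proposition~\ref{prop:X} therefore gives $E(A\otimes\cB)\simeq0$, so $E$ is admissible. By Lemma~\ref{lem:deloop}, it is determined by $\Omega^\infty E$.

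Consequently Theorem~\ref{thm:main} holds for every such model of the three spectra whose underlying spaces are the usual $K$-theory spaces, however it was delooped. This covers the mapping spectra used in \cite[Section 5]{Dat26}, whose underlying spaces are identified with the usual ones in Sections 3.6 and 3.7 there.
\end{rem}

\begin{rem}
Section 5 of \cite{Dat26} also allows a second countable compact group $G$ to act on $A$, commuting with the grading. This case reduces to ours by the usual Green--Julg argument. The $G$-equivariant $K$-theory spectra of $A$ are the nonequivariant spectra of the graded algebra
\[
A_G=\bigl(A\otimes\cK(L^2G\otimes\ell^2)\bigr)^G.
\]
We have $(A^{(n)})_G=(A_G)^{(n)}$, and an invariant symmetry implementing $\alpha$ makes $A_G$ inner graded. So parts 1 and 2 for $A_G$ give the equivariant fiber sequences and their splittings.

Formula \eqref{eq:23} was proved without a unit, so it applies to $A_G$ and gives 3(b). A $(G\times C_2)$-equivariant finitely generated projective $A$-module is the range of an even projection in $A_G\otimes\hK$, so the proof of 3(a) applies unchanged. The algebra and module isomorphisms used for 3(c) and 3(d) are $G$-equivariant.
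\end{rem}

\end{document}
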